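\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rema}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Weak parities on virtual knots\\ and a functorial projection to classical knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the weak parities on the category of all diagrams of a virtual or flat knot. They correspond to invariant subgroups of a group generated by the edges of the diagrams, and the maximal weak parity corresponds to the cyclic subgroup generated by the knot. This group contains the fundamental group of the minimal surface of the knot. As a consequence, Nikonov's projection from virtual knots to classical knots is induced by a functorial map. We also determine all knots that can be obtained from a given one by functorial maps.
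\end{abstract}

\section*{Introduction}

A parity, in the sense of V.\,O.~Manturov~\cite{M1}, divides the crossings of knot diagrams into even and odd ones in a way that agrees with the Reidemeister moves. If all odd crossings are made virtual, equivalent diagrams remain equivalent. Transformations of this kind are called functorial maps, and the labellings that produce them are called weak parities.

I.\,M.~Nikonov~\cite{N} showed that the diagrams of any knot carry a maximal nontrivial weak parity. He identified it for knots and curves on a fixed closed surface $S$: it is the homotopy weak parity, for which a crossing is even when its halves are homotopic to powers of the knot. He also matched the weak parities on $S$ with subgroups of $\pi_1(S)$. Applying the homotopy weak parity to the representative of minimal genus, which is unique by Kuperberg's theorem~\cite{Ku}, he obtained a projection $\Pi$ from virtual knots to classical knots. This projection was defined on knots only, with no rule for arbitrary diagrams.

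The diagrams of a virtual knot do not lie on one surface. Universal parities and parity functors are known for a fixed surface and for free knots~\cite{IMN,Npf}, and the universal index is known for a fixed surface and for diagrams of minimal genus~\cite{Ntr}. Parities of virtual knots were expressed through invariant $1$-cycles in~\cite{Nif}. As far as we know, the weak parities on all diagrams of a virtual knot, and in particular the maximal one, have not been described. Manturov~\cite{M2} built projections to classical knots by deleting chords in several stages, with choices. He observed that one would like a projection given by a rule on Gauss diagrams that respects each Reidemeister move, and that such a projection seems not to exist.

Here we remove the restriction to a fixed surface. For a virtual or flat knot $\K$ we define, by generators and relations, a group $\Gamma(\K)$ with a distinguished element $\kappa$, and prove the following.
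\begin{enumerate}
\item The nontrivial weak parities on all diagrams of $\K$ correspond bijectively to the invariant subgroups of $\Gamma(\K)$ that contain $\kappa$. The maximal one corresponds to $\langle\kappa\rangle$ (Theorem~\ref{th:class}).
\item The fundamental group of the minimal surface of $\K$ embeds in $\Gamma(\K)$ (Theorem~\ref{th:embed}). Hence on diagrams of minimal genus the maximal weak parity is the homotopy one, and its functorial map sends \emph{every} diagram of a virtual knot $\K$ to a diagram of the classical knot $\Pi(\K)$.
\item A weak parity on the minimal surface extends to all diagrams if and only if it is invariant under the symmetries of the minimal representative (Theorem~\ref{th:ext}).
\end{enumerate}
Thus a functorial projection to classical \emph{knots} exists. Manturov's expectation is correct for classical \emph{diagrams}: no nontrivial functorial map takes all its values among them (Proposition~\ref{pr:nogo}).

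The first section contains the definitions, the results of~\cite{N} that we use, and the construction of $\Gamma(\K)$. The second section proves the classification by a combinatorial argument. The third section treats diagrams of minimal genus, using colourings by skew braces and the annulus theorem, and ends with the projection.

\section{Weak parities and the edge group}

\subsection{Knots and diagrams}

Throughout, $\K$ is an oriented virtual or flat knot. Diagrams are taken up to detour moves, so they are Gauss diagrams, and ``crossing'' means classical crossing. The arcs between consecutive crossings are the \emph{edges}. The morphisms between diagrams of $\K$ are formal compositions of Reidemeister moves and isomorphisms. We regard an isomorphism as a move with empty support.

Surfaces are compact, connected and oriented. A diagram $D$ has a ribbon neighbourhood $N(D)$, see~\cite{KK}. We say that $D$ \emph{lies on} a surface $F$ if $N(D)$ is embedded in $F$. Capping the boundary of $N(D)$ with discs gives the \emph{Carter surface} of $D$. The diagram is \emph{minimal} if the genus of this surface is least among the diagrams of $\K$. Every move can be performed inside a disc on a suitable surface.

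The \emph{support} of a move is the fragment that it changes. We draw the support of a second or third move as a \emph{box} containing a braid, read from bottom to top, whose strands are oriented arbitrarily. An increasing second move puts any two small arcs of the diagram into a box and inserts $\sigma\sigma^{-1}$, where $\sigma$ is a crossing of either type.

When a crossing is drawn with both strands pointing upwards, we call its lower left, lower right, upper left and upper right edges $a,b,c,d$. The strands are $a\to d$ and $b\to c$.

\subsection{Weak parities}

\begin{definition}[\cite{N}]
A \emph{weak parity} $\psi$ assigns $0$ (even) or $1$ (odd) to each crossing of each diagram of $\K$ so that:
\begin{itemize}
\item a crossing that survives a move keeps its value;
\item the two crossings of a second move have the same value;
\item the number of odd crossings in a third move is not $1$.
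\end{itemize}
It is \emph{nontrivial} if it is not identically $1$. Its \emph{functorial map} $\Psi$ makes all odd crossings virtual. Weak parities are ordered pointwise.
\end{definition}

For a nontrivial weak parity the crossing of a first move is even~\cite[Theorem~1]{N}.

Let $z$ be a point on an edge of a diagram $D$ lying on $F$. The \emph{based half} $\hat D_v\in\pi_1(F,z)$ of a crossing $v$ is the loop that follows the knot from $z$ to $v$, runs round the half not containing $z$, and returns to $z$ the way it came. Every $\gamma\in\pi_1(F,z)$ occurs in this way, up to inversion, after second moves on $F$. Indeed, push a thin \emph{finger} from just after $z$ along $\gamma$, over everything it meets, and finally across the edge from which it started.

\begin{theoremA}[{\cite[Theorems 4, 5 and Proposition 4]{N}}]
Let $D$ lie on a closed surface $S$. Consider the diagrams obtained from $D$ by moves on $S$ that fix $z$. The nontrivial weak parities on these diagrams correspond bijectively to the subgroups $H\subset\pi_1(S,z)$ containing $[D]$: a crossing is even if and only if its based half lies in $H$. The functorial map sends $D$ to its lift to the covering defined by $H$. For the \emph{homotopy weak parity} $\psi^{hom}$, given by $H=\langle[D]\rangle$, this lift is a classical diagram.
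\end{theoremA}

The theorem also holds for flat diagrams. Any choice of overcrossings gives a subgroup, the finger test shows that this subgroup is independent of the choice, and every flat move lifts for some choice.

\subsection{The edge group}

Let $\Gamma_D$ be the group generated by the edges of $D$, with the relation
\begin{equation}\label{eq:cross}
ab=cd
\end{equation}
at each crossing. A generic path $\gamma$ on a surface containing $D$ has a \emph{word} $\omega(\gamma)$: write $e$ when it crosses the edge $e$ from left to right, and $e^{-1}$ when it crosses from right to left. Homotopic paths have the same word in $\Gamma_D$.

When a point of $D$ serves as an end of a path, we shift it slightly to the left. When it serves as a letter, it stands for its edge. If a point slides along the knot from $x$ to $x'$, we write $\tau(x,x')$ for the word of the left push-off of its track. Thus $\tau(a,d)=c$ and $\tau(b,c)=a^{-1}$ for the slides through a crossing.

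Two morphisms are \emph{homotopic} if they are related by the following changes:
\begin{itemize}
\item[(C1)] cancelling a move against its inverse;
\item[(C2)] interchanging two moves with disjoint supports;
\item[(C3)] in a box $\sigma\sigma^{-1}\sigma$, removing the lower pair of crossings instead of the upper pair.
\end{itemize}
Isomorphisms are composed as maps and are taken up to isotopy. Fix a diagram $D_0$ of $\K$ and a point $z$ on an edge of it. A \emph{marked diagram} is a diagram $D$ together with a homotopy class of morphisms $D_0\to D$.

\begin{definition}
The \emph{edge group} $\Gamma(\K)$ is generated by the edges of all marked diagrams. Its relations are~\eqref{eq:cross} at every crossing, and $e=e'$ whenever two marked diagrams differ by a move and their edges $e,e'$ share a point outside the support. The element $\kappa\in\Gamma(\K)$ is the word of a full turn round $D_0$ starting at $z$.
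\end{definition}

Identifying edges across moves in this way follows the treatment of the semiarcs of a knot in~\cite{Nca}. If a marked diagram lies on $F$, the homomorphism $\omega\colon\pi_1(F,x)\to\Gamma(\K)$ is unchanged by moves on $F$ away from $x$, because any loop can be pushed off the disc of the move.

A \emph{route} from $z$ to a point $x$ of a marked diagram is a sequence of slides of the point and of moves that do not touch it. Let $\tau(x)$ be the product of the words of its slides.

\begin{lemma}\label{lem:route}
The coset $\langle\kappa\rangle\tau(x)$ does not depend on the route. The full turn at $x$ has the word $\tau(x)^{-1}\kappa\,\tau(x)$.
\end{lemma}
\begin{proof}
A slide between two points outside the support of a move has the same word before and after the move, since the move is a homotopy of its track. Within one diagram, a slide is determined by its ends up to full turns. This gives the second statement, and shows that the coset depends only on the sequence of moves. Each of (C1)--(C3) leaves some point of the knot untouched, so it does not change the coset.
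\end{proof}

For a crossing $v$ of a marked diagram put
\[
h(v)=\tau(a)\tau(c)^{-1}.
\]
This is the word of the half from $c$ to $a$, carried to $z$. It is defined up to multiplication by powers of $\kappa$ on both sides. The other half gives the inverse element, with the same ambiguity. So for any base point $x$ on the diagram,
\begin{equation}\label{eq:half}
h(v)\in\langle\kappa\rangle\,\tau(x)\,\omega(\hat D_v)^{\pm1}\,\tau(x)^{-1}\langle\kappa\rangle .
\end{equation}

A morphism $\varphi\colon D_0\to D_0$ changes markings by precomposition, and so induces an automorphism $\varphi_*$ of $\Gamma(\K)$. Let $\varphi_*z$ be the point $z$ on the diagram $D_0$ marked by $\varphi$, and let $g=\tau(\varphi_*z)$. We call the automorphism $u\mapsto g\,\varphi_*(u)\,g^{-1}$ a \emph{symmetry} of $\Gamma(\K)$. It fixes $\kappa$. When the marking of a diagram is changed by $\varphi$, the elements $h(v)$ are replaced by their images under this symmetry.

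\begin{definition}
A subgroup of $\Gamma(\K)$ is \emph{admissible} if it contains $\kappa$ and every symmetry maps it onto itself.
\end{definition}

\section{Weak parities for virtual and flat knots}

\begin{theorem}\label{th:class}
Let $\K$ be a virtual or flat knot. For an admissible subgroup $H\subset\Gamma(\K)$, let $\psi^H(v)=0$ if and only if $h(v)\in H$. Then $H\mapsto\psi^H$ is an order-reversing bijection from the admissible subgroups onto the nontrivial weak parities on the diagrams of $\K$.

In particular, a crossing $v$ is even for the maximal nontrivial weak parity $\psi_{max}$ if and only if $h(v)$ is a power of $\kappa$.
\end{theorem}

\begin{example}
Sending every edge to $1$ defines a homomorphism $\Gamma(\K)\to\Z$. It kills $\kappa$ and sends $h(v)$ to the index of $v$, up to sign. The preimage of $2\Z$ is admissible and gives the Gaussian parity.
\end{example}

The main task is to construct a subgroup from a weak parity. We fix a nontrivial weak parity $\psi$ and first do this for a single diagram.

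\subsection{The cosets of a diagram}

Let $D$ lie on $F$, and let $x$ be a point on an edge. Embed $F$ in a closed surface, and let $H(F,x)\subset\pi_1(F,x)$ be the preimage of the subgroup given by Theorem~A. Membership in $H(F,x)$ can be tested by a finger inside $F$. So this subgroup does not depend on the closed surface, and:
\begin{itemize}
\item[(a)] if $F\subset F'$, then $H(F,x)$ is the preimage of $H(F',x)$;
\item[(b)] $H(F,x)$ is unchanged by moves on $F$ away from $x$;
\item[(c)] sliding $x$ along the knot conjugates $H(F,x)$ by the track of the slide.
\end{itemize}

\begin{lemma}\label{lem:word}
There is a subgroup $H_x\subset\Gamma_D$ such that $H(F,x)=\omega^{-1}(H_x)$ for every surface $F$ on which $D$ lies.
\end{lemma}
\begin{proof}
Given a word, we can remove small discs from $F$ next to $N(D)$ and attach new bands to their boundaries, so that $N(D)$ together with the bands carries a path with this word. Call it a \emph{band path}. It can be made to avoid any given curve in $F\setminus N(D)$. By (a), this change of surface does not affect the membership of a loop that avoids the discs.

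We claim that if two paths $\alpha,\alpha'$ from $x$ to the same point have the same word, letter for letter, then $\alpha'\alpha^{-1}\in H(F,x)$. We use induction on the length of the word, for all $F$ at once. Write $\alpha=\beta\eta$ and $\alpha'=\beta'\eta'$, where $\beta$ and $\beta'$ end at a common point just after their last intersection with $D$. For the empty word they are constant. The induction hypothesis, applied with the last letter removed, gives $\beta'\beta^{-1}\in H(F,x)$. It remains to show that $\beta\zeta\beta^{-1}\in H(F,x)$ for every loop $\zeta$ disjoint from $D$.

Such loops are generated by simple closed curves joined to the end of $\beta$ by an arc, so let $\zeta$ be one of these. By the induction hypothesis again, we may replace $\beta$ by a band path that avoids $\zeta$. Then $\beta\zeta\beta^{-1}$ lies in the subsurface formed by $N(D)$, the bands and a thin neighbourhood of $\zeta$. One boundary circle of this subsurface is parallel to the simple closed curve. Capping it with a disc makes the loop contractible, and (a) gives the claim.

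Thus any loop may be replaced by a band loop, and its membership depends only on its literal word. On a surface where the complement of $D$ is connected, every word is realized by a loop. On such a surface the insertion of a cancelling pair of letters or of a relator is realized by a homotopy. Hence membership depends only on the element of $\Gamma_D$.
\end{proof}

Let $Y_D=H_x\backslash\Gamma_D$, and for a point $x'$ put $[x']=H_x\tau(x,x')\in Y_D$. By (c), the right $\Gamma_D$-set $Y_D$ with these distinguished elements does not depend on $x$. It has two properties.
\begin{itemize}
\item[(Y1)] $[x']=[x]\tau(x,x')$, and a crossing is even if and only if $[a]=[c]$.
\item[(Y2)] Suppose that $x$, $x'$ and the letters of the words $u,u'$ are points outside the support of a move. Then $[x]u=[x']u'$ holds before the move if and only if it holds after it.
\end{itemize}
For (Y1), take the base point on $c$. For (Y2), note that the equality means $uu'^{-1}\tau(x',x)\in H_x$. Perform the move in a disc on a surface, realize $uu'^{-1}$ by a band path outside this disc, and apply (b).

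\subsection{Grafts}

A move can destroy edges, so the sets $Y_D$ for different diagrams cannot be compared directly. We enlarge them.

\begin{definition}
A \emph{graft} of \emph{height} $n$ over $D$ is a sequence of $n$ increasing second moves starting from $D$, together with a point on an edge of the resulting diagram.
\end{definition}

Each of these moves inserts two segments into the circle of the Gauss diagram, namely the sides of the new bigon. Later segments lie inside earlier ones or are disjoint from them. The maximal segments, together with their contents, are the \emph{blocks} of the graft. If the point lies in no segment, it is a block by itself. The blocks lie on the edges of $D$, and the two sides of the first bigon are blocks.

A \emph{copy} of a graft is obtained by sliding its blocks along the edges without changing their order. To \emph{place} finitely many grafts is to choose copies with disjoint blocks and to perform all their moves. Any placed graft can be erased by decreasing second moves that avoid the points of the others.

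An \emph{expression} is a string $[p_0]p_1^{\varepsilon_1}\cdots p_k^{\varepsilon_k}$, where the $p_i$ are grafts and $\varepsilon_i=\pm1$. Once the grafts are placed, giving a diagram $D^*$, we replace each graft by its point and obtain a value in $Y_{D^*}$. By (Y2), an equality of values is not affected by adding or erasing other grafts.

The key fact is that the relative position of different grafts does not matter.

\begin{lemma}\label{lem:copies}
If the grafts of an expression are replaced by copies, then the old and the new expression have the same value in every joint placement.
\end{lemma}
\begin{proof}
We use induction on $k$, and for fixed $k$ on the height $n$ of $p_k$, for all $D$ at once. Let $u$ be the expression without its last letter. For two placed copies $p,p'$ of $p_k$, write $p\approx p'$ if $up^{\varepsilon_k}=up'^{\varepsilon_k}$. For $k=0$, write $p\approx p'$ if $[p]=[p']$. By the induction on $k$, this condition does not depend on where the grafts of $u$ are placed. So it depends only on the relative position of $p$ and $p'$, and it is transitive in any placement of three copies. We must show that it always holds.

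Call $p$ and $p'$ \emph{adjacent} if their first bigons form a box $\sigma\sigma^{-1}\sigma\sigma^{-1}$ with no blocks between the two bigons. For $n=0$, call them adjacent if the two points are neighbours on their edge. Adjacent copies satisfy $p\approx p'$. For $n=0$, place $u$ so that the two points stay on one edge. For $n>0$, place $u$ outside the box and cancel the middle pair $\sigma^{-1}\sigma$, using (Y2). Let $D_1$ be $D$ with the one remaining bigon. Now $p$ and $p'$ have become copies of one graft of height $n-1$ over $D_1$, and $u$ is an expression over $D_1$. The induction on $n$ applies.

Any position of $p'$ can be changed into one adjacent to $p$ by a sequence of steps, each of which passes one block of $p'$ across a neighbouring block of $p$. Consider one step. Place a third copy $p''$ with each block next to the corresponding block of $p'$, except that the block of $p$ in question separates the moving block from its counterpart. This prescribes the side for only one block of $p''$. So we can choose the sides in such a way that $p'$ and $p''$ are adjacent once $p$ is erased. Hence $p'\approx p''$, and $p\approx p'$ is equivalent to $p\approx p''$. The pair $(p,p'')$ is in the position that follows the step. This proves the lemma.
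\end{proof}

Let $\hat Y_D$ be the set of expressions over $D$, two of them being identified when they have the same value in a joint placement. By Lemma~\ref{lem:copies} the placement is irrelevant, and each graft acts on $\hat Y_D$ from the right by a permutation. The points of $D$ are the grafts of height $0$. Their permutations satisfy~\eqref{eq:cross}, because the four letters can be placed next to the crossing with no blocks in between. Thus $\Gamma_D$ acts on $\hat Y_D$, and $Y_D$ is a $\Gamma_D$-subset of $\hat Y_D$.

A graft over a marked diagram also determines a generator of $\Gamma(\K)$, namely the edge that contains its point.

\begin{lemma}\label{lem:clear}
Let $B\subset D$ be the support of a move, a union of two disjoint supports, or a box $\sigma\sigma^{-1}\sigma$. For every graft $p$ over $D$ there is a graft $p'$, with all its blocks outside $B$, such that:
\begin{enumerate}
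\item replacing $p$ by $p'$ in an expression does not change its class in $\hat Y_D$;
\item for any marking of $D$, the grafts $p$ and $p'$ determine the same element of $\Gamma(\K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first push blocks through one crossing $\sigma$, drawn in a small box. Let $X$ be the blocks of $p$ on the two upper strands of this box, so that the box looks like $\sigma[X]$. Define $p'$ as follows. Its first move inserts $\sigma\sigma^{-1}$ just below the crossing. Then it repeats the moves of $p$, with the blocks $X$ put inside the new bigon. For $p'$ the box looks like $\sigma[X]\sigma^{-1}\sigma$.

Place $p'$ and $p$ together as $\sigma[X']\sigma^{-1}\sigma[X]$, where $X'$ belongs to $p'$ and all other blocks are outside the box. Cancelling $\sigma^{-1}\sigma$ leaves two copies of $p$ over $D$. So (Y2) and Lemma~\ref{lem:copies} give the first statement.

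The diagram of $p'$ is obtained from the diagram of $p$ by inserting $\sigma^{-1}\sigma$ above $X$, a move that avoids the point. The markings agree by (C1)--(C3). This gives the second statement.

To clear a box, push the blocks down through its crossings one at a time, starting from the top. Blocks on a strand that misses the current crossing simply slide down. To clear the support of a first move, draw its crossing with the loop on top, slide the blocks on the loop to one of its ends, and push once. Two disjoint supports are cleared one after the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
\emph{Every element is realized by a crossing.} Take a generator of $\Gamma(\K)$ and regard it as a graft of height $0$ over its marked diagram. Go back to $D_0$ one move at a time. Before each move, clear its support by Lemma~\ref{lem:clear}. By (C2), the graft is then a graft over the preceding diagram, and it determines the same generator. So every generator comes from a graft over $D_0$.

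Placing finitely many such grafts away from $z$, and using (C2), we see that any $u\in\Gamma(\K)$ is a word in the edges of one marked diagram, on which $\tau(z)=1$. Put this diagram on a surface that carries a loop with the word $u$, and push a finger along that loop. By~\eqref{eq:half} we obtain a crossing $v$ with
\begin{equation}\label{eq:real}
h(v)\in\langle\kappa\rangle u^{\pm1}\langle\kappa\rangle .
\end{equation}

\emph{An admissible subgroup gives a weak parity.} Since $H$ is admissible, $\psi^H$ does not depend on routes or markings. Perform a given move on a closed surface, with a base point $x$ outside its support. By~\eqref{eq:half}, on both diagrams $\psi^H$ is given by the subgroup $\omega^{-1}(\tau(x)^{-1}H\tau(x))$, which contains the class of the knot. By Theorem~A the axioms hold for this move, and $\psi^H$ is nontrivial. By~\eqref{eq:real}, $H\subset H'$ if and only if $\psi^H\ge\psi^{H'}$. In particular $H\mapsto\psi^H$ is injective.

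\emph{Every nontrivial weak parity $\psi$ arises.} For a move $D\to D'$ we define a map $\hat Y_D\to\hat Y_{D'}$. Represent an element by an expression placed outside the support, using Lemma~\ref{lem:clear}, and regard this as an expression over $D'$. The map is well defined and injective by (Y2), and surjective by Lemma~\ref{lem:clear} applied to $D'$. If $x$ is a point outside the support, the map preserves $[x]$ and commutes with the action of $x$.

Homotopic morphisms induce the same bijection. Indeed, by Lemma~\ref{lem:clear} we can place any expression outside the fragments involved in (C1), (C2) or (C3), and both morphisms leave such an expression untouched. So a marking identifies $\hat Y_D$ with $\hat Y_{D_0}$, and the actions of the groups $\Gamma_D$ combine into an action of $\Gamma(\K)$ on $\hat Y_{D_0}$.

Let $H$ be the stabilizer of $[z]$. By (Y1), we have $\kappa\in H$ and $[x]=[z]\tau(x)$ for every point $x$ of a marked diagram. A crossing is even if and only if $[a]=[c]$, that is, if and only if $h(v)\in H$. The parity of a crossing does not depend on the marking. So by~\eqref{eq:real}, an element lies in $H$ if and only if its image under a symmetry does. Thus $H$ is admissible and $\psi=\psi^H$.

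Finally, $\langle\kappa\rangle$ is the smallest admissible subgroup.
\end{proof}

\section{Weak parities on diagrams of minimal genus}

From now on $D_0$ is a minimal diagram, $S$ is its Carter surface and $G=\pi_1(S,z)$.

\begin{theorem}\label{th:embed}
For every virtual or flat knot, the homomorphism $\omega\colon G\to\Gamma(\K)$ has a left inverse. In particular, it is injective.
\end{theorem}

There is nothing to prove if $S$ is a sphere, so we assume that it is not. We shall map $\Gamma(\K)$ to a free product of $G$ and a free group by colouring the edges.

\subsection{Colourings}

\begin{definition}
A \emph{pair} $(E,Q)$ is an epimorphism of groups $r\colon E\to Q$ with two homomorphic sections $q\mapsto q^+$ and $q\mapsto q^-$. The group $Q$ acts on the set $A=\ker r$ by
\[
q\cdot m=q^+m(q^-)^{-1}.
\]
The pair is \emph{free} if this action is free, and \emph{regular} if it is free and transitive. Morphisms of pairs commute with $r$ and with both sections. When $\K$ is flat, we use only pairs with abelian $A$.
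\end{definition}

Put $\delta(q)=q\cdot1$. A pair is regular exactly when the $1$-cocycle $\delta$ is bijective. Every element of $E$ then factors uniquely as $x^+y^-$, and uniquely as $x^-y^+$. Regular pairs are the same as skew braces~\cite{GV}. The colourings below come from the solution of the Yang--Baxter equation found in~\cite{LYZ,So}; for their use on virtual knots see~\cite{CN}.

A \emph{colouring} of a diagram by a regular pair assigns elements of $Q$ to the edges so that at each crossing
\[
a^-b^+=c^+d^-\ \text{ if $a\to d$ is the overstrand},\qquad
a^+b^-=c^-d^+\ \text{ otherwise}.
\]
Applying $r$ gives $ab=cd$. Given $ab=cd$, the two relations say, respectively,
\[
a^-\delta(b)(a^-)^{-1}=\delta(c)\qquad\text{and}\qquad\delta(a)=c^-\delta(d)(c^-)^{-1}.
\]
If $A$ is abelian, they are equivalent, because $\delta(ab)=\delta(cd)$. So flat diagrams can be coloured as well, by choosing overcrossings arbitrarily.

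Let a coloured diagram lie on $F$, and let $K\subset F\times I$ be the knot. A path in the complement of $K$ has a \emph{holonomy} in $E$: form its word, using $e^+$ when it passes over an edge of colour $e$ and $e^-$ when it passes under. The relations say that the holonomy is a homotopy invariant.

\begin{lemma}\label{lem:col}
A colouring extends uniquely across any move, keeping the colours outside the support. A colouring of $D_0$ therefore defines a homomorphism $\Gamma(\K)\to Q$.
\end{lemma}
\begin{proof}
In a box, invert the colours of the strands that point downwards. By unique factorization, any colours at the bottom extend uniquely through the box. In a second or third move the strands lie at distinct constant heights in $F\times I$. The holonomy across the box at any fixed height is the same at its bottom and at its top. These holonomies determine the colours at the top: one of the two outer strands is the highest or the lowest, so its colour is found by unique factorization, and then so are the others. Hence both sides of the move give the same colours at the top.

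For a first move, the relation says that the two outer edges have the same colour, and it prescribes $\delta(\ell)$ or $\delta(\ell^{-1})$ for the colour $\ell$ of the loop. This has a unique solution.

The changes (C1)--(C3) do not affect the extended colouring, by uniqueness. So all marked diagrams are coloured, and the relations of $\Gamma(\K)$ hold.
\end{proof}

Let $K\subset S\times I$ be the knot with the diagram $D_0$. Its \emph{knot pair} $P=(E,G)$ has $E=\pi_1(S\times I\setminus K)$, based on the vertical segment just left of $z$. The sections are given by the top and the bottom surface. If $\K$ is flat, we choose overcrossings arbitrarily and divide $E$ by the commutator subgroup of $\ker r$.

\begin{lemma}\label{lem:hol}
For any regular pair $P'$, holonomy is a bijection from the colourings of $D_0$ by $P'$ to the morphisms $P\to P'$.
\end{lemma}
\begin{proof}
For each face $R$ choose a path $\gamma_R$ from the base point to $R$, constant for the face that contains the base point. Let $m_R\in\ker r$ be the loop that follows $\gamma_R$ on the top, descends, and returns along $\gamma_R$ on the bottom. Let $e$ be an edge with left face $L$ and right face $R$, and let $\ell_e\in G$ be the loop that follows $\gamma_L$, crosses $e$ and returns along $\gamma_R$. The loops in $S\times I$ that follow $\gamma_L$ on the top, pass over or under $e$, and return along $\gamma_R$ on the top are
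\[
e_+=\ell_e^+,\qquad e_-=m_L\,\ell_e^-\,m_R^{-1}.
\]
They generate $E$ and satisfy the colouring relation at each crossing.

Given a morphism $f$, define $q_R$ by $\delta(q_R)=f(m_R)$, and put $\lambda(e)=q_L^{-1}f(\ell_e)q_R$. Then
\[
\lambda(e)^\pm=(q_L^+)^{-1}f(e_\pm)\,q_R^+ .
\]
So $\lambda$ is a colouring with holonomy $f$. Conversely, for any colouring with holonomy $f$, the product of the colours along $\gamma_R$ must be $q_R$. Hence that colouring is $\lambda$.
\end{proof}

\subsection{The minimal surface}

Minimality enters the proof of Theorem~\ref{th:embed} only through the next lemma.

\begin{lemma}\label{lem:free}
The knot pair of a minimal diagram is free.
\end{lemma}
\begin{proof}
Let $\K$ be virtual, and let $M$ be the exterior of $K$ in $S\times I$. By minimality, $K$ does not lie in a ball. So $M$ is irreducible and has incompressible boundary. If $q\cdot m=m$ with $q\ne1$, then the noncontractible loops $q^+$ and $q^-$, on the top and the bottom, are freely homotopic in $M$. By the annulus theorem~\cite{CF,JS}, an embedded incompressible annulus in $M$ joins the top to the bottom. In $S\times I$ it is isotopic to a vertical annulus over an essential simple closed curve. So $K$ can be destabilized, as in~\cite{Ku}, which is a contradiction.

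Let $\K$ be flat. By minimality, $D_0$ cannot be homotoped off an essential simple closed curve. Hence $S$ is not a torus, and for a hyperbolic metric the closed geodesic homotopic to $D_0$ cuts $S$ into discs. So the axis of any $q\ne1$ in the universal covering crosses some lift of this geodesic transversally. Let $L$ be the corresponding lift of $K$.

The lifts of $K$ are indexed by $G/\langle[D_0]\rangle$, and linking numbers with them give an equivariant homomorphism
\[
\lk\colon\ker r\to\Z[G/\langle[D_0]\rangle].
\]
The element $\lk\delta(q)$ counts the intersections of a lift of the loop $q$ with the lifts of $D_0$. Let $J(q,L)$ be the sum of its coefficients over the $\langle q\rangle$-orbit of $L$. This is the intersection number of the axis of $q$ with the projection of $L$, so $J(q,L)=\pm1$. A fixed point $m$ of $q$ would give $\delta(q)=m-qm$ in module notation, and hence $J(q,L)=0$.
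\end{proof}

\begin{lemma}\label{lem:compl}
A countable free pair $(E,G)$ embeds in a regular pair $\hat P=(\hat E,\hat G)$ with $\hat G=G*\Phi$, where $\Phi$ is a free group. Every morphism from $(E,G)$ to a regular pair extends uniquely to $\hat P$. In the virtual case $\hat E=E*\Phi$. In the flat case the kernel of $\hat P$ is the induced module $\Z[\hat G]\otimes_{\Z[G]}A$, where $A$ is the kernel of $(E,G)$.
\end{lemma}
\begin{proof}
Suppose that $m\in A$ is not in the orbit of $1$. Put
\[
G'=G*\langle t\rangle,\quad E'=E*\langle t\rangle,\quad r(t)=t,\quad t^-=t,\quad t^+=mt .
\]
Then $\delta(t)=m$. The new kernel is the free product of conjugates of $A$ indexed by $G'/G$. In the flat case we divide by its commutator subgroup, and it becomes the induced module. A morphism $f$ to a regular pair extends uniquely, by sending $t$ to $\delta^{-1}(f(m))$.

We show that $(E',G')$ is free. Suppose that $q^+\nu=\nu q^-$, with $q\ne1$ and $\nu$ in the new kernel. We may conjugate $q$.

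If $q\in G$, then $\nu\in E$, because a free factor meets its other conjugates trivially. In the flat case, we project $\nu$ to the summand $A$ instead. Either way $q$ has a fixed point in $A$, a contradiction.

Otherwise we may take $q=t^{\varepsilon_1}q_1\cdots t^{\varepsilon_n}q_n$ with $n\ge1$, $\varepsilon_j=\pm1$ and $q_j\in G$, where $q_j\neq1$ whenever $\varepsilon_{j+1}=-\varepsilon_j$. Indices are cyclic. Let $\alpha_j=1$ if $\varepsilon_j=-1$, let $\beta_j=1$ if $\varepsilon_{j+1}=1$, and let these numbers be $0$ in the other cases. Then $q^+$ is conjugate, by a power of $m$, to
\[
w=t^{\varepsilon_1}x_1\cdots t^{\varepsilon_n}x_n,\qquad x_j=m^{-\alpha_j}q_j^+m^{\beta_j}.
\]
After changing $\nu$ we have $w\nu=\nu q^-$. We claim that $x_j=q_j^-$ for all $j$.

In the virtual case, regard $E'$ and $G'$ as HNN extensions over the trivial group, and consider their Bass--Serre trees. The axes of $w$ and $q^-$ share their first edge, and $r$ maps each of them isomorphically onto the axis of $q$. The element $\nu$ carries one axis to the other and covers the identity. So it fixes the common edge, and $\nu=1$. The claim follows from the uniqueness of normal forms.

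In the flat case, the kernel is a sum of copies of $A$ indexed by the vertices of the tree of $G'$. The element $w(q^-)^{-1}$ has $n$ components, which are translates of the elements $x_j(q_j^-)^{-1}$. They sit at $n$ vertices of the axis of $q$, in distinct free $\langle q\rangle$-orbits. Since $w(q^-)^{-1}=\nu-q\nu$, all these components vanish, and the claim follows again.

The claim says that $q_j\cdot m^{\beta_j}=m^{\alpha_j}$. If $\varepsilon_{j+1}=\varepsilon_j$, then $\{\alpha_j,\beta_j\}=\{0,1\}$, so $m$ is in the orbit of $1$. If $\varepsilon_{j+1}=-\varepsilon_j$, then $\alpha_j=\beta_j$, so $q_j\ne1$ has a fixed point. Both are impossible. Thus $(E',G')$ is free.

Repeat this step, at most countably many times, so that every element of every kernel is eventually in the orbit of $1$. The union is the required pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:embed}]
By Lemmas~\ref{lem:free} and~\ref{lem:compl}, the knot pair $P$ embeds in a regular pair $\hat P$. By Lemma~\ref{lem:hol}, this embedding is the holonomy of a colouring of $D_0$. Lemma~\ref{lem:col} gives a homomorphism
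\[
\lambda\colon\Gamma(\K)\to\hat G=G*\Phi,
\]
and $\lambda\circ\omega$ is the inclusion of $G$. It remains to kill $\Phi$.
\end{proof}

We next determine which weak parities on $S$ extend to all diagrams. For a virtual knot, call an automorphism of $G$ \emph{geometric} if it is induced by an orientation-preserving homeomorphism of $S\times I$ that preserves the top surface, the oriented knot $K$ and its point over $z$. For a flat knot, call it geometric if it fixes $[D_0]$ and is induced by an orientation-preserving homeomorphism of $(S,z)$.

\begin{theorem}\label{th:ext}
A subgroup $H_0\subset G$ equals $H(S,z)$ for some nontrivial weak parity on all diagrams of $\K$ if and only if it contains $[D_0]$ and is invariant under the geometric automorphisms.
\end{theorem}
\begin{proof}
The case of the sphere is trivial.

\emph{Necessity.} A homeomorphism of $S\times I$ that preserves the top is isotopic to one of the form $\rho\times\mathrm{id}$, see~\cite[\S3]{W}. So in both theories a geometric automorphism has the form $\rho_*$, where $\rho$ is an orientation-preserving homeomorphism of $(S,z)$, and $\rho(D_0)$ is joined to $D_0$ by a deformation on $S$ through diagrams that contain $z$. By (b) and (c), these two diagrams have the same subgroup. They are also isomorphic by $\rho$, so $\rho_*H_0=H_0$.

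\emph{Sufficiency.} Put $H=\lambda^{-1}(H_0)$. Then $\kappa\in H$ and $\omega^{-1}(H)=H_0$. By Theorem~\ref{th:class} it is enough to show that $H$ is invariant under the symmetry defined by a morphism $\varphi\colon D_0\to D_0$ and an element $g=\tau(\varphi_*z)$.

By Lemmas~\ref{lem:hol} and~\ref{lem:compl}, the colouring $\lambda\circ\varphi_*$ of $D_0$ equals $f\circ\lambda$ for a unique endomorphism $f$ of $\hat P$. By Lemma~\ref{lem:col}, $f\circ\lambda=\lambda\circ\varphi_*$ on all of $\Gamma(\K)$. The inverse morphism gives an inverse of $f$. So $\lambda$ intertwines the symmetry with the automorphism
\[
\theta(q)=\lambda(g)f(q)\lambda(g)^{-1}
\]
of $\hat G$. We show that $\theta$ preserves $G$ and is geometric on it. Then $\theta(H_0)=H_0$, and the theorem follows.

At a point of a coloured diagram, consider the holonomies of the meridian and of the longitude given by the left push-off. Let $\mu,l\in E$ be these elements at $z$. A slide conjugates both by the holonomy of its push-off. A move away from the point preserves the first. A second or third move also preserves the second, since the push-off of a strand can be moved at constant height to the boundary of the box. A first move multiplies the second by a power of the first. Following the route that defines $g$, we find $s\in\hat E$ with $r(s)=\lambda(g)$ such that the automorphism $f'=s f(\,\cdot\,)s^{-1}$ of $\hat E$ satisfies
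\[
r\circ f'=\theta\circ r,\qquad f'(\mu)=\mu,\qquad f'(l)\in l\langle\mu\rangle .
\]

Let $\K$ be virtual. The exterior $M$ is irreducible with incompressible boundary, so $E=\pi_1(M)$ is freely indecomposable~\cite[Theorem 7.1]{He}. It is not cyclic. By the Kurosh theorem, $f'(E)$ lies in a conjugate of $E$ in $E*\Phi$. It contains $\mu\ne1$, so it lies in $E$. The same holds for the inverse of $f'$. Hence $f'(E)=E$ and $\theta(G)=G$.

The subgroups $f'(G^\pm)$ are conjugate to $G^\pm$ in $\hat E$. They are therefore conjugate to them in the free factor $E$. Also $f'$ preserves the subgroup $\langle\mu,l\rangle$ of the boundary torus of the knot. Since $M$ is aspherical, $f'|_E$ is induced by a map $M\to M$ that fixes the base point on this torus and maps each boundary component homeomorphically onto itself. By Waldhausen's theorem~\cite[Theorem 6.1]{W}, such a homotopy equivalence of a Haken manifold with incompressible boundary is homotopic, relative to the boundary, to a homeomorphism. On the torus it preserves the meridian and the orientation. So it extends to $S\times I$, preserves the oriented knot, and induces $\theta|_G$.

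Let $\K$ be flat. The group $G$ is freely indecomposable and not cyclic, and $\theta$ fixes $[D_0]\ne1$. So $\theta(G)=G$ as before. By the Dehn--Nielsen--Baer theorem, $\theta|_G$ is induced by a homeomorphism of $(S,z)$, and it remains to check the orientation.

The kernel of $\hat P$ is the induced module, so $\lk$ extends to it, with values in $\Z[\hat G/\langle[D_0]\rangle]$. This kernel is generated by the translates of $\mu$, so $\lk\circ f'=\theta\circ\lk$. For $q\in G$, the cocycle identity shows that $f'(\delta(q))$ differs from $\delta(\theta q)$ by an element of the form $\nu-\theta(q)\nu$. Hence $J(\theta q,\theta L)=J(q,L)$, in the notation of Lemma~\ref{lem:free}. Some of these intersection numbers are nonzero, so the homeomorphism preserves the orientation.
\end{proof}

\begin{corollary}\label{cor:ext}
The knots obtained from a virtual or flat knot $\K$ by nontrivial functorial maps are exactly the lifts of $D_0$ to the coverings of $S$ defined by the subgroups in Theorem~\ref{th:ext}. If $\K$ is virtual, every weak parity on the category of its minimal diagrams extends to all its diagrams.
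\end{corollary}
\begin{proof}
The first statement follows from Theorems~A and~\ref{th:ext}. For the second we may assume that the weak parity is nontrivial. By Kuperberg's theorem~\cite{Ku}, every minimal diagram is isomorphic to one obtained from $D_0$ by moves on $S$. So the weak parity is determined by a subgroup $H_0\subset G$. The proof of necessity above uses only minimal diagrams, so $H_0$ is invariant under the geometric automorphisms.
\end{proof}

\subsection{The projection to classical knots}

\begin{corollary}\label{cor:proj}
On every minimal diagram of a virtual or flat knot, $\psi_{max}$ coincides with the homotopy weak parity of the Carter surface. The functorial map $\Psi_{max}$ sends every diagram of a virtual knot $\K$ to a diagram of the classical knot $\Pi(\K)$. It sends every diagram of a flat knot to a diagram of the trivial knot.
\end{corollary}
\begin{proof}
Any minimal diagram can serve as $D_0$. By Theorem~\ref{th:class} and~\eqref{eq:half}, a crossing of $D_0$ is even for $\psi_{max}$ if and only if $\omega$ sends its based half into $\langle\kappa\rangle$. By Theorem~\ref{th:embed}, this means that the based half is a power of $[D_0]$. Thus $\Psi_{max}(D_0)=\Psi^{hom}(D_0)$. This diagram is classical by Theorem~A. For a virtual knot it represents $\Pi(\K)$ by definition, and a classical flat diagram is trivial. Finally, a functorial map sends equivalent diagrams to equivalent diagrams.
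\end{proof}

\begin{rema}
The projection of~\cite[\S4.1]{M2} repeatedly passes to a minimal diagram and keeps the crossings whose halves vanish in $H_1(S;\Z_2)/\langle[D_0]\rangle$. The corresponding subgroup of $G$ satisfies the conditions of Theorem~\ref{th:ext}. So on the diagrams of each knot this projection too is induced by a functorial map, namely a finite composition of such extensions.
\end{rema}

Corollary~\ref{cor:proj} cannot be strengthened to give classical diagrams.

\begin{prop}\label{pr:nogo}
Every virtual or flat knot has a diagram whose image under every nontrivial functorial map is a nonclassical diagram.
\end{prop}
\begin{proof}
Take any diagram on a surface, and a disc that meets it in one small arc. Attach a handle inside the disc to the left of the arc, so that the disc becomes a punctured torus $W$. All loops in $W$ have trivial word. Push two fingers from the arc along two loops that form a basis of $H_1(W)$, and then across the arc.

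With a base point at the start of the arc, the based half of every new crossing lies in $W$. By~\eqref{eq:half}, all new crossings have $h(v)\in\langle\kappa\rangle$. So they are even for every nontrivial weak parity, and the image of the diagram contains the whole fragment in $W$. This fragment carries two loops with intersection number $\pm1$, so its ribbon neighbourhood is not planar.
\end{proof}

\begin{rema}
The presentation of $\Gamma(\K)$ is infinite. Corollary~\ref{cor:proj} reduces the computation of $\psi_{max}$ on minimal diagrams to one in a surface group. On other diagrams, $\lambda(h(v))\notin\langle[D_0]\rangle$ is a sufficient condition for $v$ to be odd. We have not determined the kernel of $\lambda$, and we do not give an algorithm that decides whether $h(v)\in\langle\kappa\rangle$ on an arbitrary diagram.
\end{rema}

\end{document}
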